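\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\eps}{\epsilon}

\title{The Power of Two Choices with Arbitrary Comparison Noise:\\ Tight Bounds on the Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the sequential allocation of $m\ge n$ balls to $n$ bins. Each ball samples two bins and tries to join the lighter one, but errs with a probability $\eps(\delta)\le 1/2$ that is a non-increasing function of the load difference $\delta$. Los and Sauerwald introduced this model and left open the order of the gap between the maximum and the average load, even for their Gaussian-type process $\sigma$-Noisy-Load. We determine this order for every function $\eps$. We give an explicit sum $\Gamma$ such that the worst expected gap over $m$ is $\Theta(\Gamma)$, with absolute constants. When the errors come from additive noise with an arbitrary distribution, we obtain the order of the gap at every $m\ge n$. For $\sigma$-Noisy-Load, the gap at all large $m$ is $\Theta(\sigma^{2/3}(\log n)^{1/3}+\log\log n)$, uniformly in $\sigma>0$. For fixed $\sigma$ it is $(1+o(1))(3\sigma^2\ln n)^{1/3}$, whereas the earlier bounds were $\Omega((\log n)^{1/3})$ and $O((\log n)^{3/2})$. The proofs build on two ideas that Bhambay, Mukhopadhyay and Vasantam used for queues with comparison errors: splitting a Lyapunov drift over sampled pairs, and bounding tails by a recursion with a lag.
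\end{abstract}

\section{Introduction}

Large service systems often spread their work by sampling. A dispatcher probes two servers for each job and selects the one that reports less load. The standard model of this rule is the two-choice balls-into-bins process, and its quality is measured by the \emph{gap}, the maximum load minus the average load. With exact comparisons the gap is $\log_2\ln n+O(1)$, however many balls are placed~\cite{ABKU,BCSV}. With a single choice it is of order $\sqrt{(m/n)\log n}$ for large $m$.

Reported loads are rarely exact. They may be estimated from samples, or perturbed on purpose to protect privacy. A comparison is then unreliable when the two loads are close, and it improves gradually as they move apart. Los and Sauerwald~\cite{LS} modelled this by letting the probability of a correct comparison be a non-decreasing function $\rho$ of the load difference. Their main example is \emph{$\sigma$-Noisy-Load}, where $\rho(\delta)=1-\frac12e^{-(\delta/\sigma)^2}$ imitates Gaussian noise. They proved the upper bound
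\[
O\big(\sigma\sqrt{\log n}\,\log(n\sigma)\big)
\]
and, for suitable $m$ and ranges of $\sigma$, the lower bounds
\[
\Omega\big(\min\{1,\sigma\}(\log n)^{1/3}\big)\qquad\text{and}\qquad
\Omega\big(\min\{\sigma^{4/5},\sigma^{2/5}\sqrt{\log n}\}\big).
\]
They left tight bounds for this process, and for other probabilistic comparisons, as an open problem. We know of no later improvement of these bounds.

{\bf Our Contributions}: We solve this problem for all monotone noise profiles in which a comparison is at least as good as a coin toss. The profile may depend on $n$ in any way.

First, we define an explicit quantity $\Gamma$ and show that the largest expected gap over all $m$ lies between two absolute multiples of $\Gamma$. For every profile generated by independent additive noise, and for $\sigma$-Noisy-Load, we show more: at each $m\ge n$ the gap has the order of the smaller of $\Gamma$ and the one-choice gap. No assumption is made on the noise distribution.

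Second, we evaluate $\Gamma$. For $\sigma$-Noisy-Load it has order $\sigma^{2/3}(\log n)^{1/3}+\log\log n$. Actual Gaussian noise gives the same order for $\sigma\le\log n$, but the smaller order $\sqrt{\sigma\log n}$ beyond that point.

Third, we find the leading constant for fixed profiles whose error probability decays like $\exp(-a\delta^p)$.

Our method comes from the work of Bhambay, Mukhopadhyay and Vasantam~\cite{BMV} on queues with comparison errors. They group arrivals by the sampled pair and bound a Lyapunov drift one pair at a time. When errors are confined to differences of at most $g$, they also dominate the mean-field tails by the solution of $z_i=\lambda z_{i-1-g}^2$. We apply their pairwise decomposition to an exponential potential with an optimised centre. We then replace their fixed lag $g$ by a lag that grows along the tail: once the tail has fallen to $e^{-L}$, the lag is the load difference at which errors become as rare as $e^{-L}$. The same sequence of lags gives a matching lower bound.

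\subsection{Related Works}

Azar, Broder, Karlin and Upfal~\cite{ABKU} analysed exact comparisons by layered induction, and our lower bound in Section~\ref{sec:climb} follows their division of time into phases. The case $m\gg n$ was settled by Berenbrink, Czumaj, Steger and V\"ocking~\cite{BCSV}. Talwar and Wieder~\cite{TW} showed that a coarse bound at an earlier time can start a layered induction over a short window. We use that plan too.

Tight bounds were known for two particular kinds of error. A constant error probability gives the $(1+\beta)$-process. Peres, Talwar and Wieder~\cite{PTW} analysed it with a hyperbolic cosine potential, of which ours is a variant. For errors confined to differences of at most $g$, Los and Sauerwald~\cite{LS} obtained the order $g+\frac{g}{\log g}\log\log n$, using a hierarchy of increasingly steep exponential potentials. Their upper bound allows an adversary to decide all such comparisons, which our model does not. Their bound for $\sigma$-Noisy-Load follows by treating every difference up to about $\sigma\sqrt{\log n}$ as adversarial. That step discards the information carried by smaller differences, and these turn out to determine the gap.

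The paper~\cite{BMV} treats constant and bounded-range errors when jobs also depart. It studies stability, mean-field limits and mean response times, and does not consider maximum loads or general noise.

\section{System Model}

There are $n$ bins, initially empty. In each step one ball samples two bins independently and uniformly. If their loads differ by $\delta\ge1$, the ball joins the heavier bin with probability $\eps(\delta)$ and the lighter one otherwise. Ties are broken by a fair coin.

\subsection{General Noise Profiles}

A \emph{profile} is a non-increasing function $\eps:\mathbb Z_+\to[0,1/2]$ with $\eps(0)=1/2$. We exclude $\eps\equiv1/2$, which is the one-choice process. The \emph{bias} and the \emph{error exponent} are
\[
b(\delta)=1-2\eps(\delta),\qquad h(\delta)=-\ln(2\eps(\delta))\in[0,\infty].
\]
Both are non-decreasing, $h(0)=0$, and $b=1-e^{-h}\le h$. For $D\ge1$, a profile is \emph{$D$-doubling} if $b(2\delta)\le Db(\delta)$ for all $\delta\ge1$. The process $\sigma$-Noisy-Load has $h(\delta)=\delta^2/\sigma^2$ and is $4$-doubling.

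\subsection{Additive Noise}

Suppose the two sampled bins report their loads plus fresh i.i.d.\ real random variables $\xi,\xi'$. The smaller report wins, and equal reports are resolved by a fair coin. For $\delta\ge1$ we then have $b(\delta)=\P(|\xi-\xi'|<\delta)+\frac12\P(|\xi-\xi'|=\delta)$.

Every such profile is $5$-doubling. Indeed, with $q_j=\P(j\delta\le\xi<(j+1)\delta)$,
\[
b(2\delta)\le\sum_{|j-j'|\le2}q_jq_{j'}\le5\sum_jq_j^2\le5b(\delta).
\]
This is a crude form of an inequality of Alon and Yuster~\cite{AY}.

\subsection{System State and Notations}

Let $x_i(s)$ be the load of bin $i$ after $s$ steps, and let $y_i(s)=x_i(s)-s/n$ be its \emph{height}. Put
\[
\Gap(s)=\max_iy_i(s),\qquad \Delta(s)=\max_ix_i(s)-\min_ix_i(s)\ge\Gap(s).
\]
For $s<0$ we set all loads and heights to zero. Throughout, $\ell=\ln n$ and $t=m/n\ge1$. The letters $c,C$ denote positive absolute constants that may change between occurrences, and $\asymp$ means equality up to such constants. We take $n$ larger than an absolute constant, and do not optimise constants.

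Our results are expressed through
\begin{equation}\label{eq:Gamma}
\Lambda=\min\{k\ge1:kh(k)\ge\ell\},\qquad
\Gamma=\sum_{\delta=0}^{\Lambda-1}\left(1+\frac{\ln\big(\ell/\max\{1,h(\delta)\}\big)}{\ln(\delta+2)}\right).
\end{equation}
The definitions give
\begin{equation}\label{eq:facts}
h(\Lambda)\ge\ell/\Lambda,\qquad h(\Lambda-1)\le2\ell/\Lambda,\qquad \Gamma\ge\Lambda+\log_2\ell.
\end{equation}
We also put
\[
U(m)=\frac{\ell}{\ln(1+\sqrt{\ell/t})},\qquad F(m)=\min\{\Gamma,U(m)\}.
\]
The quantity $U(m)$ is the order of the one-choice gap. For $t\ge\ell$ it lies between $\sqrt{t\ell}$ and $\frac32\sqrt{t\ell}$, and for $t\le\ell$ it is at most $\frac32\ell$.

\section{Main Results and Insights}

The first theorem applies to every profile.

\begin{thm}[General noise]\label{thm:general}
There are absolute constants $c,C,n_0>0$ such that the following hold for all $n\ge n_0$, all profiles and all $m\ge n$.
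\begin{enumerate}[label=(\roman*),wide]
\item (Upper Bound): $\E[\Gap(m)]\le CF(m)$ and $\P(\Gap(m)>CF(m))\le\ell^{-2}$.
\item (Lower Bound at Every Time): $\P(\Gap(m)\ge c\min\{F(m),\ell\})\ge1-1/n$.
\item (Tightness): There is a deterministic $m'\in[n,m]$ with $\P(\Gap(m')\ge cF(m))\ge1-2/n$.
\end{enumerate}
In particular, $\sup_{m\ge n}\E[\Gap(m)]\asymp\Gamma$.
\end{thm}

Parts (i) and (ii) match at every $m$ whenever $\Gamma=O(\log n)$. For doubling profiles this restriction is unnecessary.

\begin{thm}[Doubling profiles]\label{thm:doubling}
For each $D\ge1$ there are $c_D,n_D>0$ such that, for all $n\ge n_D$, all $D$-doubling profiles and all $m\ge n$,
\[
\P(\Gap(m)\ge c_DF(m))\ge1-3/n.
\]
Hence $\E[\Gap(m)]\asymp\min\{\Gamma,U(m)\}$ for all $m\ge n$, both for $\sigma$-Noisy-Load and for every additive noise.
\end{thm}

The two terms in each summand of $\Gamma$ reflect two ways in which a bin can rise. It can win comparisons against typical bins through errors. Reaching height $k$ in this way has probability roughly $\exp(-\sum_{\delta\le k}h(\delta))$, which is $1/n$ for $k$ of order $\Lambda$. It can also meet bins that are almost as high as itself. This produces the second term. With exact comparisons only the second mechanism remains, and $\Gamma=1+\log_2\ln n$. If comparisons are coin tosses up to difference $g\ge2$ and exact beyond it, then $\Gamma\asymp g+g\ln\ell/\ln g$, as in~\cite{LS}.

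\begin{cor}[Examples]\label{cor:examples}
Uniformly in $\sigma>0$ and $m\ge n$, we have $\E[\Gap(m)]\asymp\min\{\Gamma,U(m)\}$ in the following cases.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
Noise & Order of $\Gamma$\\
\hline
$\sigma$-Noisy-Load & $(\sigma^2\ln n)^{1/3}+\ln\ln n$\\
Additive Gaussian, variance $\sigma^2$ & $\min\{(\sigma^2\ln n)^{1/3},(\sigma\ln n)^{1/2}\}+\ln\ln n$\\
Additive Laplace, scale $\sigma$ & $(\sigma\ln n)^{1/2}+\ln\ln n$\\
\hline
\end{tabular}
\end{center}
\end{cor}

For large $\sigma$, the gap is therefore much smaller than the noise in a single report. For fixed noise we can also identify the constant.

\begin{thm}[Leading constant]\label{thm:sharp}
Let the profile be independent of $n$, with $h$ finite and $h(\delta)/\delta^p\to a$ as $\delta\to\infty$, where $a,p>0$. For every sequence $m=m(n)\ge n$,
\[
\frac{\Gap(m)}{\big((p+1)a^{-1}\ln n\big)^{1/(p+1)}}\longrightarrow1\quad\text{in probability as }n\to\infty.
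\]
\end{thm}

For fixed $\sigma$, the three processes in Corollary~\ref{cor:examples} thus have gaps asymptotic to $(3\sigma^2\ln n)^{1/3}$, $(12\sigma^2\ln n)^{1/3}$ and $(2\sigma\ln n)^{1/2}$, respectively.

\section{Pairwise Drift and Uniform Bounds}

Fix a load vector $x$ and let $\iota$ be the bin that receives the next ball. Each unordered pair of distinct bins is sampled with probability $2/n^2$. Grouping the outcomes by this pair, as in~\cite{BMV}, gives for any numbers $d_1,\dots,d_n$
\begin{equation}\label{eq:pair}
\E[d_\iota\mid x]=\frac1n\sum_id_i-\frac1{n^2}\sum_{(i,j):\,x_i>x_j}b(x_i-x_j)(d_i-d_j).
\end{equation}
If $d_i$ is a non-decreasing function of $x_i$, every term of the last sum is non-negative. We may then discard any of these terms to obtain an upper bound. Discarding all of them gives the usual one-choice estimate.

\begin{lem}\label{lem:one}
We have $\E[\Gap(m)]\le\frac32U(m)$. With probability at least $1-1/n$, $|y_i(s)|\le3U(m)$ for all $i$ and all $s\le m$.
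\end{lem}

\begin{proof}
For real $\theta$, let $V_\theta(s)=\sum_ie^{\theta y_i(s)}$ and $\varphi(\theta)=e^\theta-1-\theta$. The numbers $d_i=(e^\theta-1)e^{\theta y_i}$ are non-decreasing in $x_i$ for either sign of $\theta$. By~\eqref{eq:pair},
\[
\E[V_\theta(s+1)\mid x(s)]\le e^{-\theta/n}\Big(1+\frac{e^\theta-1}{n}\Big)V_\theta(s)\le e^{\varphi(\theta)/n}V_\theta(s).
\]
Take $\theta=\ell/U(m)$. Then $\varphi(-\theta)\le\varphi(\theta)\le(e^\theta-1)^2/2=\ell/(2t)$. Hence $\E V_\theta(m)\le n^{3/2}$, and Jensen's inequality gives the first claim. By the maximal inequality for non-negative supermartingales, each of $V_\theta$ and $V_{-\theta}$ reaches $n^3$ by time $m$ with probability at most $n^{-3/2}$. This gives the second claim.
\end{proof}

The next bound is uniform in time. We centre the potential at its minimiser, which makes the first sum in~\eqref{eq:pair} vanish.

\begin{lem}\label{lem:phi}
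Let $k\ge1$, $0<\beta\le b(k)$ and $\alpha=\beta/12$. Define
\[
f(z)=\cosh\big(\alpha(|z|-k)_+\big),\qquad \Phi(s)=\min_{u\in\mathbb R}\sum_if(x_i(s)-u).
\]
Then
\begin{equation}\label{eq:drift}
\E[\Phi(s+1)\mid x(s)]\le(1-\alpha^2/n)\Phi(s)+3\alpha^2,
\end{equation}
and $\E\Phi(s)\le3n$ for all $s$. Moreover, in every state and for every $L\ge0$,
\begin{gather}
\Delta\le2k+\frac2\alpha\ln(2\Phi),\qquad \frac1n\sum_i|y_i|\le2k+\frac2\alpha\ln\frac{2\Phi}n,\label{eq:range}\\
\#\Big\{i:y_i\ge2k+\frac1\alpha\Big(2\ln\frac{2\Phi}n+L\Big)\Big\}\le ne^{-L}.\label{eq:count}
\end{gather}
\end{lem}

\begin{proof}
The function $f$ is even, convex and continuously differentiable. It satisfies $|f'|\ge\alpha(f-1)$, and $f''\le\alpha^2f$ almost everywhere. Also $f(z+v)\le2f(z)$ for $0\le v\le1$. Hence
\[
f(z+1)-f(z)\le f'(z)+\alpha^2f(z).
\]
Let $u$ be a minimiser at time $s$ and put $z_i=x_i(s)-u$, so that $\sum_if'(z_i)=0$. Using the same $u$ at time $s+1$ gives
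\begin{equation}\label{eq:step}
\Phi(s+1)-\Phi(s)\le f'(z_\iota)+\alpha^2f(z_\iota).
\end{equation}

Let $Z=\sum_i|f'(z_i)|\ge\alpha(\Phi-n)$. The bins with $z_i>k$ contribute $Z/2$ to this sum, and so do those with $z_i<-k$. Apply~\eqref{eq:pair} with $d_i=f'(z_i)$. If at least $n/2$ bins have $z_j\le0$, keep only the pairs with $z_i>k$ and $z_j\le0$. Otherwise keep only the pairs with $z_i>0$ and $z_j<-k$. In both cases the retained pairs have bias at least $\beta$, and their differences $d_i-d_j$ sum to at least $nZ/4$. Therefore
\[
\E[f'(z_\iota)\mid x(s)]\le-\frac{\beta Z}{4n}\le-\frac{3\alpha^2(\Phi-n)}n.
\]
Each bin receives the ball with probability at most $2/n$, so $\E[f(z_\iota)\mid x(s)]\le2\Phi/n$. Substituting in~\eqref{eq:step} proves~\eqref{eq:drift}. Since $\Phi(0)=n$, induction gives $\E\Phi(s)\le3n$.

For the remaining claims, use $f(z)\ge\frac12e^{\alpha(|z|-k)}$. It gives $|z_i|\le k+\alpha^{-1}\ln(2\Phi)$ and, by Jensen's inequality,
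\[
|\bar z|\le\frac1n\sum_i|z_i|\le k+\frac1\alpha\ln\frac{2\Phi}n,
\]
where $\bar z$ is the average of the $z_i$. Since $y_i=z_i-\bar z$, we get~\eqref{eq:range}. A bin counted in~\eqref{eq:count} has $z_i\ge k+\alpha^{-1}(\ln(2\Phi/n)+L)$, and hence $f(z_i)\ge\Phi e^L/n$. This proves~\eqref{eq:count}.
\end{proof}

\section{Upper Bound on the Gap}

In this section we prove Theorem~\ref{thm:general}(i). We first express $\Gamma$ through a recursion with a growing lag, and then show that this recursion bounds the tail of the heights.

\subsection{A Recursion with a Growing Lag}

For $u\ge1$ let $g(u)=\#\{0\le\delta<\Lambda:h(\delta)<u\}$. This function is non-decreasing and takes values in $\{1,\dots,\Lambda\}$. By monotonicity of $h$ and~\eqref{eq:facts},
\begin{equation}\label{eq:lag}
h(g(u)-1)<u,\qquad h(g(u))\ge\min\{u,\ell/\Lambda\}.
\end{equation}
Define
\begin{equation}\label{eq:ladder}
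L_0=8\ln\ell,\qquad g_r=g(L_r),\qquad L_{r+1}=4g_rL_r.
\end{equation}
Let $R$ be the largest index with $L_R\le\ell/2$, and let $B=\sum_{r<R}g_r$. Note that $R+1\le\ln\ell$.

\begin{lem}\label{lem:ladder}
We have $\Lambda+B\le\Gamma\le C(\Lambda+B)$ and $\Gamma\le C\max\{\Lambda,\ell\}$.
\end{lem}

\begin{proof}
Let $\Psi(k)=\sum_{\delta=0}^{k-1}1/\ln(\delta+2)$. Then $\Psi(k)\ge k/\ln(k+1)$, and splitting the sum at $\sqrt k$ gives $\Psi(k)\le Ck/\ln(k+1)$. Exchanging sum and integral shows that
\begin{equation}\label{eq:integral}
\Gamma-\Lambda=\int_1^\ell\Psi(g(u))\,\frac{du}u.
\end{equation}
The right side is at most $\Psi(\Lambda)\ln\ell\le C\max\{\Lambda,\ell\}$, which proves the last claim.

Since $\ln(L_{r+1}/L_r)=\ln(4g_r)$ and $g$ is non-decreasing,
\[
g_r\le\int_{L_r}^{L_{r+1}}\Psi(g(u))\,\frac{du}u\le\Psi(g_{r+1})\ln(4g_{r+1})\le Cg_{r+1}.
\]
Summing the left inequality over $r<R$ gives $B\le\Gamma-\Lambda$. By monotonicity, at least half of the integral~\eqref{eq:integral} comes from $[\sqrt\ell,\ell]$, and this interval lies in $[L_0,L_{R+2}]$. Hence $\Gamma-\Lambda\le C\sum_{r=1}^{R+2}g_r\le C(B+3\Lambda)$.
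\end{proof}

\subsection{Propagation of Tail Bounds}

Call a time $s$ \emph{$(z,L)$-good} if at most $ne^{-L}$ bins have $y_i(s)\ge z$. Put $w=\lceil150\ell^2\rceil$. Let $\mathcal G(s;z,L)$ be the event that $\Gap(s-wn)\le150\ell$ and all times in $[s-wn,s)$ are $(z,L)$-good. On this event a single bin is unlikely to be far above $z$.

\begin{lem}\label{lem:barrier}
Let $z\ge0$, $4\le L\le\ell$ and $h(k)\ge4$. Write $h_L=\min\{h,L\}$. For every bin $i$, time $s$ and integer $v\ge1$,
\[
\P\big(y_i(s)\ge z+k+1+v,\ \mathcal G(s;z,L)\big)\le3\exp\Big(-\sum_{\delta=k}^{k+v-1}(h_L(\delta)-2)\Big).
\]
If $h(k)\ge L$, the right side is at most $3e^{-Lv/2}$.
\end{lem}

\begin{proof}
Let $\theta(u)=h_L(\lfloor u-z-1\rfloor)-2$ for $u\ge z+k+1$, and let $\theta(u)=0$ otherwise. Put
\[
W(y)=\exp\Big(\int_{-\infty}^y\theta(u)\,du\Big)-1.
\]
Since $W'\ge2W$ almost everywhere, $W(y-1/n)\le e^{-2/n}W(y)$.

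Consider a $(z,L)$-good time at which bin $i$ has height $y$. If $y<z+k$, then $W(y+1)=W(y)=0$. Otherwise let $\delta=\lfloor y-z\rfloor\ge k$. To receive the ball, bin $i$ must be sampled together with a bin of height at least $z$, or else benefit from an error at a difference exceeding $\delta$. This has probability at most
\[
\frac2n\big(e^{-L}+\eps(\delta)\big)\le\frac3ne^{-h_L(\delta)}.
\]
Also $W(y+1)-W(y)\le(W(y)+1)e^{h_L(\delta)-2}$. As $3e^{-2}<1$, in both cases the expected value of $W$ after the step is at most
\[
e^{-2/n}\Big(W(y)+\frac{W(y)+1}n\Big)\le e^{-1/n}W(y)+\frac{e^{-2/n}}n.
\]
This bound is trivial at negative times, where $W$ stays zero.

Iterate it from time $s-wn$, each time multiplying by the indicator that the conditions defining $\mathcal G=\mathcal G(s;z,L)$ have held so far. The initial value is at most $e^{150\ell L}\le e^w$. Therefore
\[
\E[W(y_i(s))\mathbf 1_{\mathcal G}]\le1+\frac{e^{-2/n}}{n(1-e^{-1/n})}\le2.
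\]
Markov's inequality for $(W+1)\mathbf 1_{\mathcal G}$ completes the proof.
\end{proof}

We now apply this lemma repeatedly, starting from the tail bound~\eqref{eq:count}.

\begin{proposition}\label{prop:iterate}
Let $k\le\ell$ satisfy $h(k)\ge1$, and let $0\le q\le\ln\ell$ be an integer. Put $A_0=8\ln\ell$. For $0\le r<q$, suppose that integers $k_r\ge1$ and numbers $\lambda_r,A_{r+1}$ satisfy
\[
A_0\le\lambda_r\le\min\{A_r,h(k_r),\ell\},\qquad A_{r+1}=4k_r\lambda_r.
\]
Then $\P(\mathcal G(m;z,A_q))\ge1-7\ell^{-3}$ for $z=1+2k+480\ln\ell+13\sum_{r<q}k_r$.
\end{proposition}

\begin{proof}
Call the times $m-jn$, $0\le j\le(q+1)w$, \emph{checkpoints}. There are at most $\ell^3$ of them. For $0\le r\le q$ put
\[
s_r=m-(q+1-r)wn,\qquad z_r=1+2k+480\ln\ell+13\sum_{r'<r}k_{r'}.
\]
Apply Lemma~\ref{lem:phi} with $\beta=1/2$, so that $\alpha=1/24$. Let $\mathcal E_0$ be the event that $2\Phi\le n\ell^6$ at every checkpoint. It fails with probability at most $6\ell^{-3}$. On $\mathcal E_0$, by~\eqref{eq:range} and~\eqref{eq:count}, each checkpoint has gap at most $150\ell$ and is $(z_0-1,A_0)$-good.

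For $r\ge1$, let $\mathcal E_r$ be the event that $\mathcal E_{r-1}$ holds and every checkpoint in $[s_r,m]$ is $(z_r-1,A_r)$-good. A height falls by at most one in $n$ steps. Hence, for each $r\ge0$, on $\mathcal E_r$ every time in $[s_r,m]$ is $(z_r,A_r)$-good.

Let $r<q$ and let $s\ge s_{r+1}$ be a checkpoint. Then $\mathcal E_r\subseteq\mathcal G(s;z_r,\lambda_r)$. Since $z_{r+1}-1\ge z_r+11k_r+1$, Lemma~\ref{lem:barrier} with $v=10k_r$ gives
\[
\P(y_i(s)\ge z_{r+1}-1,\ \mathcal E_r)\le3e^{-5k_r\lambda_r}.
\]
By Markov's inequality, the probability that $\mathcal E_r$ holds and $s$ is not $(z_{r+1}-1,A_{r+1})$-good is at most $3e^{-k_r\lambda_r}\le3\ell^{-8}$. The sum over $r$ and $s$ is at most $\ell^{-3}$. Finally, $\mathcal E_q\subseteq\mathcal G(m;z_q,A_q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
By Lemma~\ref{lem:one}, it suffices to prove both claims with $\Gamma$ in place of $F(m)$.

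Suppose first that $\Lambda\ge\ell/16$. Then $b(\Lambda)\ge1-e^{-\ell/\Lambda}\ge\ell/(32\Lambda)$. Lemma~\ref{lem:phi} with $k=\Lambda$ and $\alpha=\ell/(384\Lambda)$ gives
\begin{equation}\label{eq:weak}
\Delta(s)\le2\Lambda+768\,\Lambda\ln(2\Phi(s))/\ell.
\end{equation}
Since $\E\Phi(m)\le3n$, both claims follow from the inequalities of Jensen and Markov.

Now suppose that $\Lambda<\ell/16$, and put $L=\ell/(2\Lambda)>8$. Let $q\le R+1$ be the first index with $L_q\ge L$. By~\eqref{eq:lag}, Proposition~\ref{prop:iterate} applies with $k=\Lambda$, $k_r=g_r$ and $\lambda_r=A_r=L_r$. Thus $\mathcal G(m;z,L)$ has probability at least $1-7\ell^{-3}$, where
\[
z\le1+2\Lambda+480\ln\ell+13(B+\Lambda)\le C\Gamma
\]
by~\eqref{eq:facts} and Lemma~\ref{lem:ladder}. Apply Lemma~\ref{lem:barrier} with $k=\Lambda$ and $v=12\Lambda$, and sum over the bins. We obtain
\[
\P(\Gap(m)\ge z+13\Lambda+1)\le7\ell^{-3}+3n^{-2}\le8\ell^{-3}.
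\]
Moreover, Lemma~\ref{lem:phi} with $k=\Lambda$ and $\beta=1/2$ gives $\P(\Delta(m)>2\Lambda+48\ln(6n)+48u)\le e^{-u}$ for $u\ge0$. Hence $\E[\Gap(m)^2]\le C\ell^2$. By the Cauchy--Schwarz inequality, the exceptional event contributes at most $C$ to $\E[\Gap(m)]$.
\end{proof}

\section{Lower Bounds on the Gap}

We use two arguments. The first shows that some bin climbs quickly, and it is sharp for gaps up to order $\ell$. The second uses fluctuations that build up over a long time, and it covers larger gaps.

\subsection{Climbing from the Median}\label{sec:climb}

Let $\med(s)$ be the largest integer such that at least $n/2$ bins have at least that load at time $s$. More than $n/2$ bins then have load at most $\med(s)$. Fix $\eta\in[1/(4\ell),1/4]$ with $\eta\ell\le t$, and put $\kappa=\ln(16/\eta)$. Define
\begin{equation}\label{eq:I}
I_0=\ln2,\qquad I_j=I_{j-1}+\kappa+\min_{0\le i<j}\{I_i+h(j-1-i)\}.
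\end{equation}
Call $J$ \emph{admissible} if $I_J\le\ell-2\ln\ell$. An admissible $J$ is at most $\ell$, because $\kappa\ge1$.

\begin{lem}\label{lem:climb}
Let $J$ be admissible and let $s_0=m-J\lfloor\eta n\rfloor\ge0$. With probability at least $1-1/n$, we have $\max_ix_i(m)\ge\med(s_0)+J$.
\end{lem}

\begin{proof}
Condition on $x(s_0)$, and divide the remaining steps into $J$ phases of length $\lfloor\eta n\rfloor$. Let $N_j$ be the current number of bins with load at least $\med(s_0)+j$. These numbers never decrease, and $N_0\ge ne^{-I_0}$. We show that $N_j\ge ne^{-I_j}$ at the end of phase $j$.

Assume that the earlier phases succeeded, and let $i$ attain the minimum in~\eqref{eq:I}. As long as $N_j<ne^{-I_j}$, at least $\frac12ne^{-I_{j-1}}$ bins have load exactly $\med(s_0)+j-1$. Suppose that the first sample is such a bin and the second has load at least $\med(s_0)+i$. Then the first receives the ball with probability at least $\eps(j-1-i)$. So each step increases $N_j$ with conditional probability at least
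\[
\tfrac12e^{-I_{j-1}}\cdot e^{-I_i}\cdot\tfrac12e^{-h(j-1-i)}=\frac4\eta e^{-I_j}.
\]
A binomial variable with $\lfloor\eta n\rfloor$ trials and this success probability has mean at least $2ne^{-I_j}$. By stochastic domination and Chernoff's bound, the phase fails with probability at most $\exp(-ne^{-I_j}/4)\le e^{-\ell^2/4}$. There are at most $\ell$ phases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
Take $\eta=\frac14\min\{1,t/\ell\}$. Then $\kappa\le\ln(64\ell)\le L_0$ and $\ell/\kappa\ge c\min\{\ell,U(m)\}$. Let $J$ be the largest admissible integer. Since $I_1=\kappa+2\ln2$, we have $J\ge1$.

The average load at time $s_0$ is at most $\frac12(\med(s_0)+\max_ix_i(s_0))$. On the event of Lemma~\ref{lem:climb}, the final maximum is at least both $\max_ix_i(s_0)$ and $\med(s_0)+J$. It is therefore at least $s_0/n+J/2$, and
\begin{equation}\label{eq:J4}
\Gap(m)\ge J/2-\eta J\ge J/4.
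\end{equation}

We bound $J$ from below in two ways. Choosing $i=0$ in~\eqref{eq:I} gives
\begin{equation}\label{eq:Izero}
I_j\le\ln2+2\kappa j+\sum_{\delta<j}h(\delta).
\end{equation}
By~\eqref{eq:facts}, this is at most $\ln2+\ell/2$ when $j\le\frac18\min\{\Lambda,\ell/\kappa\}$. Together with $J\ge1$, this yields $J\ge\frac1{16}\min\{\Lambda,\ell/\kappa\}$.

Next put $j_r=\sum_{r'<r}g_{r'}$. We claim that $I_{j_r}\le L_r$, which is clear for $r=0$. Assume it for $r$, and choose $i=j_r$ in~\eqref{eq:I} for $j_r<j\le j_{r+1}$. By~\eqref{eq:lag}, each of these $g_r$ increments is at most $\kappa+L_r+h(g_r-1)\le3L_r$. Hence $I_{j_{r+1}}\le(1+3g_r)L_r\le L_{r+1}$, proving the claim. In particular $I_B\le L_R\le\ell/2$, so $J\ge B$.

The two bounds and Lemma~\ref{lem:ladder} give $J\ge c\min\{\Gamma,\ell/\kappa\}$. The result follows from~\eqref{eq:J4}.
\end{proof}

\subsection{Fluctuations under Weak Bias}

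We use two published inequalities. First, let $X$ be binomial with mean $\mu$ and success probability at most $1/2$. If $0<u\le\mu/2$ and $u^2\ge3\mu$, then $\P(X\ge\mu+u)\ge e^{-9u^2/\mu}$~\cite{KY}. Second, the coordinates $X_i$ of a multinomial vector satisfy $\P(\bigcap_i\{X_i\le a_i\})\le\prod_i\P(X_i\le a_i)$ for all thresholds $a_i$~\cite{Mallows}.

\begin{lem}\label{lem:diffuse}
Let $0<\beta\le1/2$ and $M\le m$. Suppose that $\tau=M/n$ satisfies $2\ell\le\tau\le\ell/(20\beta)^2$. Suppose also that, with probability at least $1-\pi$,
\[
\Gap(m-M)\le\ell\sqrt{\tau\ell}\qquad\text{and}\qquad b(\Delta(s))\le\beta\quad\text{for all }s\in[m-M,m).
\]
Then $\Gap(m)\ge\sqrt{\tau\ell}/20$ with probability at least $1-\pi-1/n$.
\end{lem}

\begin{proof}
Realise each comparison by an independent uniform variable $\zeta\in[0,1]$. The first sample wins if $\zeta$ is at most its winning probability. In each of the last $M$ steps, \emph{mark} the first sample if $\zeta\le(1-\beta)/2$, and mark the second if $\zeta>(1+\beta)/2$. Whenever $b(\Delta)\le\beta$, a marked bin receives the ball. The numbers of marks are multinomial coordinates, independent of $x(m-M)$, with common mean $\mu=(1-\beta)\tau\ge\ell$.

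Let $S$ be the set of bins with $y_i(m-M)>-\sqrt{\tau\ell}/100$. The heights sum to zero, so the bound on $\Gap(m-M)$ implies $|S|\ge n/(1+100\ell)$. By the first inequality above, each bin gets at least $\mu+\sqrt{\mu\ell}/6$ marks with probability at least $n^{-1/4}$. By the second, given such a set $S$, no bin of $S$ does so with probability at most $\exp(-n^{3/4}/(1+100\ell))\le1/n$. Outside the exceptional events, some bin has final height at least
\[
-\frac{\sqrt{\tau\ell}}{100}-\beta\tau+\frac{\sqrt{\mu\ell}}6
\ge\Big(-\frac1{100}-\frac1{20}+\frac1{6\sqrt2}\Big)\sqrt{\tau\ell}\ge\frac{\sqrt{\tau\ell}}{20}.\qedhere
\]
\end{proof}

Put $K=\min\{\Lambda,\sqrt{t\ell}\}$. Lemma~\ref{lem:ladder} and the bounds on $U(m)$ give
\begin{equation}\label{eq:FK}
F(m)\le C\max\{K,\ell\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}(iii)]
If $K<60\ell$, take $m'=m$ and use part (ii) with~\eqref{eq:FK}. Otherwise put
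\[
m'=M=\Big\lfloor\frac{nK^2}{1600\,\ell}\Big\rfloor,\qquad\beta=\frac{2\ell}\Lambda.
\]
Then $n\le m'\le m$, and $\tau=M/n$ and $\beta$ satisfy the numerical conditions of Lemma~\ref{lem:diffuse}. By Lemma~\ref{lem:one}, with probability at least $1-1/n$ we have $\Delta(s)\le6U(m')\le9\sqrt{\tau\ell}<\Lambda$ for all $s\le m'$. In that case $b(\Delta(s))\le h(\Lambda-1)\le\beta$. Since $\Gap(0)=0$, Lemma~\ref{lem:diffuse} at time $m'$ gives $\Gap(m')\ge cK$ with probability at least $1-2/n$. Now use~\eqref{eq:FK}.

The last assertion of the theorem follows because $U(m)\to\infty$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
If $K<60D^{13}\ell$, use Theorem~\ref{thm:general}(ii) and~\eqref{eq:FK}. Otherwise put
\[
M=\Big\lfloor\frac{nK^2}{1600D^{26}\ell}\Big\rfloor,\qquad\beta=\frac{2D^{13}\ell}\Lambda.
\]
Again $M\le m$, and the numerical conditions of Lemma~\ref{lem:diffuse} hold.

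Let $\Phi$ be the potential in~\eqref{eq:weak}, with $\alpha=\ell/(384\Lambda)$. By~\eqref{eq:drift}, $\Phi(s)+3\alpha^2(m-s)$ is a non-negative supermartingale on $[m-M,m]$. Its initial expectation is at most $3n+3\alpha^2M\le6n\ell$. So, with probability at least $1-1/n$, we have $2\Phi\le n^3$ throughout this interval. Then~\eqref{eq:weak} gives $\Delta(s)\le2306\Lambda\le2^{13}(\Lambda-1)$, and the doubling property gives
\[
b(\Delta(s))\le D^{13}b(\Lambda-1)\le\beta.
\]
By Lemma~\ref{lem:one}, outside a further event of probability at most $1/n$,
\[
\Gap(m-M)\le\min\{2306\Lambda,3U(m)\}\le2306K\le\ell\sqrt{\tau\ell},
\]
provided $n\ge n_D$. Lemma~\ref{lem:diffuse} yields $\Gap(m)\ge cK/D^{13}$ with probability at least $1-3/n$. The result follows from~\eqref{eq:FK}.
\end{proof}

\section{Analysis of Specific Noise Profiles}

\subsection{Gaussian and Laplace Noise}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
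All three profiles are $5$-doubling, so it remains to evaluate $\Gamma$. Write $u=\delta/\sigma$.

For $\sigma$-Noisy-Load, $h(\delta)=u^2$ and $\Lambda=\lceil(\sigma^2\ell)^{1/3}\rceil$.

For Gaussian noise, $h(\delta)=-\ln\P(|Z|>u/\sqrt2)$ with $Z$ standard normal. This is asymptotic to $u/\sqrt\pi$ as $u\to0$ and to $u^2/4$ as $u\to\infty$. Hence $h(\delta)\asymp u+u^2$ and $\Lambda\asymp1+\min\{(\sigma^2\ell)^{1/3},(\sigma\ell)^{1/2}\}$.

For Laplace noise, $2\eps(\delta)=(1+u/2)e^{-u}$. Hence $u/2\le h(\delta)\le u$ and $\Lambda\asymp1+(\sigma\ell)^{1/2}$.

In each case, $\ell\le\Lambda h(\Lambda)\le C\Lambda^3h(\delta)$ for $1\le\delta<\Lambda$. Separating the term $\delta=0$ in~\eqref{eq:Gamma} gives
\[
\Lambda+\log_2\ell\le\Gamma\le\Lambda+\log_2\ell+\Psi(\Lambda)\ln(C\Lambda^3)\le C\Lambda+\log_2\ell.\qedhere
\]
\end{proof}

\subsection{The Leading Constant}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
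In this proof, constants may depend on the profile. Let $Y=((p+1)\ell/a)^{1/(p+1)}$ and fix $\gamma\in(0,1/2)$. For each fixed $u>0$,
\begin{equation}\label{eq:sum}
\sum_{\delta<uY}h(\delta)=(u^{p+1}+o(1))\ell,\qquad Y\ln\ell=o(\ell).
\end{equation}
Fix an integer $k$ with $h(k)\ge1$.

{\bf Upper Bound}: Put $k_*=\lceil Y/\ln\ell\rceil$. For large $n$ we have $8\ln\ell\le h(k_*)\le\ell$. Apply Proposition~\ref{prop:iterate} with $q=\lfloor p\rfloor+2$, $k_r=k_*$ and $\lambda_r=\min\{A_r,h(k_*)\}$. By induction, $\lambda_r\ge\min\{k_*^r,h(k_*)\}$. Since $q-1>p$, this gives $\lambda_{q-1}=h(k_*)$. Thus $L=A_q=4k_*h(k_*)$ has order $\ell/(\ln\ell)^{p+1}$, and $h(\lceil2Y\rceil)\le L\le\ell$ for large $n$. The proposition shows that $\mathcal G(m;z,L)$ has probability $1-o(1)$ for some $z=o(Y)$.

Now apply Lemma~\ref{lem:barrier} with $k_*$ in place of $k$ and $v=\lfloor(1+\gamma)Y\rfloor$. On the range of summation $h_L=h$. By~\eqref{eq:sum} and a union bound over the bins,
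\[
\P(\Gap(m)\ge z+k_*+1+v)\le o(1)+3n\exp\big(-((1+\gamma)^{p+1}-o(1))\ell\big)=o(1).
\]

{\bf Lower Bound}: Take $\eta=1/(4\ell)$ in Section~\ref{sec:climb}. By~\eqref{eq:Izero} and~\eqref{eq:sum}, $J=\lfloor(1-\gamma)Y\rfloor$ is admissible for large $n$. By Lemma~\ref{lem:climb}, with probability $1-o(1)$,
\[
\Gap(m)\ge J-\frac14-\Big(\frac{s_0}n-\med(s_0)\Big)\ge J-\frac14-\frac2n\sum_i|y_i(s_0)|.
\]
By~\eqref{eq:range} with $\beta=1/2$, the last term has bounded expectation. It is therefore $o(Y)$ in probability. Since $\gamma$ was arbitrary, the theorem follows.
\end{proof}

\section{Conclusion and Future Directions}

We have determined, up to absolute constants, the worst gap over time of two-choice allocation under every monotone noise profile with error probabilities at most $1/2$. For additive noise and for $\sigma$-Noisy-Load, the bounds match at every $m\ge n$. For fixed Gaussian and Laplace noise, we have also found the leading constant.

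If a profile is not doubling and $F(m)\gg\log n$, our matching lower bound holds at some time up to $m$, and we have not proved it at $m$ itself. It would be interesting to close this case. Other directions are profiles that exceed $1/2$ at small differences, noise that persists between successive probes of a bin, and the maximum queue length under general noise in the model of~\cite{BMV}.

\end{document}
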